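\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Ramsey Goodness of Paths versus Arbitrary Graphs in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}

\begin{document}

\begin{abstract}
Write $G \to (H,P_n)$ if the edges of $G$ cannot be coloured blue and red without creating a blue $H$ or a red path with $n$ edges. For a fixed graph $H$ with $\chi(H) = r+1$, we ask how large the surplus $t$ must be in order that
$$G(rn+t,p) \to (H,P_n)$$
with high probability. Moreira studied this question for cliques. We prove an explicit upper bound for every $H$ and all $p \ge Cn^{-1/m_1(H)}$, which in particular locates the threshold for a linear surplus. Throughout the range $p \gg n^{-1/m_1(H)}$, we determine the surplus up to a constant factor for every bipartite graph other than a star forest, for every non-bipartite complete multipartite graph, for odd cycles, and for almost all graphs. We also show that no computable formula covers every $H$: already for $\chi(H) = 3$ and $p = n^{-1/30}$, it is undecidable whether a surplus of $n^{7/15-\eps}$ suffices for some $\eps > 0$.
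\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$, $H_1$ and $H_2$, the notation $G \to (H_1,H_2)$ means that the edges of $G$ cannot be coloured blue and red without creating a blue $H_1$ or a red $H_2$. Let $P_n$ be the path with $n$ edges, and let $H$ be a fixed graph with $h$ vertices and $\chi(H) = r+1 \ge 2$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} proved that, for large $n$, we have $K_{rn+t} \to (H,P_n)$ exactly when $t \ge \sigma(H)$, the least size of a colour class in a proper $(r+1)$-colouring of $H$. In the language of Burr and Erd\H{o}s~\cite{BE}, long paths are \emph{$H$-good}. Pokrovskiy and Sudakov~\cite{PS} showed that $n \ge 4h$ is long enough.

Moreira~\cite{M} began the study of this phenomenon in random graphs, by asking when
\begin{equation}\label{eq:event}
G(rn+t,p) \to (H,P_n)
\end{equation}
holds with high probability. We call $t$ the \emph{surplus}. For $H = K_{r+1}$ and $r \ge 2$, he proved that a surplus of $\eps n$ suffices if $p \gg n^{-2/(r+1)}$, and that the surplus needed has order $1/p$ if $p \gg n^{-2/(r+2)}$. Ara\'ujo, Moreira and Pavez-Sign\'e~\cite{AMP} extended both results to cliques versus bounded-degree trees. Two problems were posed in~\cite{M}. The first asks for the order of the surplus between these two values of $p$. The second concerns general graphs: with
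$$m_1(H) := \max\Big\{ \frac{e(F)}{v(F)-1} : F \subset H,\ v(F) \ge 2 \Big\},$$
for which $H$ does a surplus of $\eps n$ suffice whenever $p \gg n^{-1/m_1(H)}$? As noted in~\cite{M}, no linear surplus suffices when $p \ll n^{-1/m_1(H)}$.

We study the common generalisation of these problems, namely the order of the surplus for an arbitrary graph $H$ and all $p$ above this barrier. A \emph{class} of $H$ is a colour class of a proper $(r+1)$-colouring. A \emph{piece} of a graph is a non-empty subgraph without isolated vertices. Given a class $I$ and a piece $F$ of $H$, we always write
$$a = |V(F) \cap I|, \qquad b = |V(F) \setminus I|, \qquad e = e(F).$$
Define
\begin{equation}\label{eq:tH}
t_H = t_H(n,p) := \min_{I} \, \max_{F \,:\, a \ge 1} \big( n^{1-b} p^{-e} \big)^{1/a}.
\end{equation}
A single edge shows that $t_H \ge 1/p$. If $p \ge x n^{-1/m_1(H)}$ with $x \ge 1$, then
\begin{equation}\label{eq:m1}
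n^{v(F)-1} p^{e(F)} \ge x
\end{equation}
for every piece $F$, and so $t_H \le x^{-1/h} n$. Our first result therefore shows that the answer to the second problem is `all graphs'.

\begin{thm}\label{thm:upper}
For every graph $H$ with $\chi(H) = r+1 \ge 2$, there is $C > 0$ such that if $p \ge Cn^{-1/m_1(H)}$ and $t \ge C t_H$, then $G(rn+t,p) \to (H,P_n)$ with high probability.
\end{thm}

For a wide family of graphs, this bound has the right order for every $p$.

\begin{thm}\label{thm:lower}
For every graph $H$ with $\chi(H) = r+1 \ge 3$, there is $c > 0$ with the following property. Let $p \ge n^{-1/m_1(H)}$, and suppose that at least one of the following holds:
\begin{itemize}
\item[$(a)$] every induced star in $H$ has at most $m_1(H)$ edges;
\item[$(b)$] $H$ has no induced even cycle;
\item[$(c)$] $H$ is complete multipartite;
\item[$(d)$] $p \ge n^{-1/\Delta(H)}$, in which case $t_H = 1/p$.
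\end{itemize}
If $t \le c\, t_H$, then $G(rn+t,p) \not\to (H,P_n)$ with high probability.
\end{thm}

Almost all $h$-vertex graphs satisfy $(a)$, since they have independence number $O(\log h)$ and $m_1(H) = \Omega(h)$. Part $(d)$ extends Moreira's $\Theta(1/p)$ law to every non-bipartite graph. For $H = K_{r+1}$, $C_{2k+1}$ and $K_{2,2,2}$, the surplus has order
$$\max\big\{ p^{-1},\, n^{1-r} p^{-\binom{r+1}{2}} \big\}, \qquad \max\big\{ p^{-1},\, n^{1-2k} p^{-2k-1} \big\}, \qquad \max\big\{ p^{-1},\, n^{-3/2} p^{-6} \big\},$$
respectively. The first of these expressions answers the first problem of~\cite{M}.

Bipartite graphs obey a different law, which involves a logarithm. For bipartite $H$, let $s_H = s_H(n,p)$ be the least real $s \ge 1$ for which there is a class $I$ such that
\begin{equation}\label{eq:sH}
s^{a-1} n^b p^e \ge \log(3n/s) \qquad \text{for every piece $F$ with $a \ge 2$.}
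\end{equation}
By~\eqref{eq:m1}, we have $s_H = o(n)$ whenever $p \gg n^{-1/m_1(H)}$.

\begin{thm}\label{thm:bip}
Let $H$ be a bipartite graph that is not a star forest. There are $c,C > 0$ such that, if $p \gg n^{-1/m_1(H)}$, then $G(n+t,p) \to (H,P_n)$ holds with high probability when $t \ge C s_H$, and fails with high probability when $t \le c\, s_H$.
\end{thm}

For instance, the surplus for $C_4$ has order $(np^2)^{-2} \log (n^3p^4)$ when $n^{-3/4} \ll p \le n^{-1/2}$.

One would like to remove the hypotheses $(a)$--$(d)$ from Theorem~\ref{thm:lower}, perhaps after correcting the formula~\eqref{eq:tH}. Our last result shows that this cannot be done.

\begin{thm}\label{thm:undec}
There is no algorithm which, given a graph $H$ with $\chi(H) = 3$ and $m_1(H) < 30$, decides whether there exists $\eps > 0$ such that
$$G\big( 2n + \lfloor n^{7/15 - \eps} \rfloor,\, n^{-1/30} \big) \to (H,P_n)$$
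with high probability.
\end{thm}

At $p = n^{-1/30}$, a formula such as~\eqref{eq:tH} gives $n^\theta$ for a rational number $\theta$ that can be computed from $H$. By Theorem~\ref{thm:undec}, every formula of this kind has the wrong exponent for some $3$-chromatic graph. Undecidability was previously known for first-order statements about $G(n,n^{-\alpha})$ with $\alpha$ rational, see Dolan~\cite{D}.

Let us indicate how the proofs go. Theorem~\ref{thm:upper} has a short proof: we apply the theorem of Pokrovskiy and Sudakov to a complete multipartite graph with one part of size $t$ and $r$ parts of linear size, and then use Janson's inequality. Theorems~\ref{thm:bip} and~\ref{thm:undec} need much finer control of the colouring. This is provided by a stability theorem (Theorem~\ref{thm:structure}) that holds for every $H$, all the way down to the barrier, and which essentially reduces~\eqref{eq:event} to a question about partitions of the vertex set. When $r = 1$, there are few enough partitions for a union bound. When $r = 2$, the choice of which large part receives a vertex can act as a truth value, and we use this to encode the word problem of a group.

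Section~\ref{sec:zero} contains the lower bounds of Theorems~\ref{thm:lower} and~\ref{thm:bip}, and Section~\ref{sec:upper} the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:stab} we prove the stability theorem and complete the proof of Theorem~\ref{thm:bip}. Theorem~\ref{thm:undec} is proved in Section~\ref{sec:undec}, and Section~\ref{sec:open} lists two questions that remain.

\section{Colourings: proof of the 0-statements}\label{sec:zero}

As in~\cite{M}, our colourings come from partitions $V(G) = T \cup A_1 \cup \dots \cup A_r$ with $|T| = t \le n$ and $|A_1| = \dots = |A_r| = n$. In the \emph{partition colouring}, the edges inside the parts are red and all others are blue. It has no red $P_n$, and a blue copy of $H$ must meet $T$ in a class. In particular,~\eqref{eq:event} always fails when $t = 0$. We write $N = rn+t$ and $G = G(N,p)$.

Given a class $I$, call a piece $F$ with $a \ge 1$ \emph{fragile} if it is a single edge, or if one of its edges is disjoint from $I$. Define $t_H^-$ as in~\eqref{eq:tH}, with the maximum restricted to fragile pieces. The following extends~\cite[Propositions~2.2 and~2.3]{M}.

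\begin{prop}\label{prop:fragile}
If $\chi(H) = r+1 \ge 3$, then there is $c > 0$ such that~\eqref{eq:event} fails with high probability whenever $p \ge n^{-1/m_1(H)}$ and $t \le c\, t_H^-$.
\end{prop}

\begin{proof}
Note that $t \le n$. For each class $I$, choose a fragile piece $F_I$ attaining the maximum, so that $t^a n^b p^e \le cn$. By~\eqref{eq:m1} and the second moment method (see~\cite[Section~3.1]{JLR}), with high probability each piece $F$ has at most $2N^{v(F)} p^{e(F)}$ embeddings in $G$. Fix such a graph $G$, and choose a $t$-set $T$ uniformly at random. The expected number of embeddings of $F_I$ that send $V(F_I) \cap I$ into $T$ is at most
$$2N^{a+b} p^e (t/N)^a \le 2c(r+1)^h n.$$
Let $U$ be the set of vertices outside $T$ that are used by such an embedding, for some $I$. If $c$ is small, then $T$ can be chosen with $|U| \le n$. Take a partition colouring with $U \subset A_1$.

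Suppose that a blue copy of $H$ meets $T$ in the class $I$. If $F_I$ has an edge disjoint from $I$, then this edge lies inside $A_1$ and is red, a contradiction. Otherwise $F_I$ is a single edge, so all neighbours of $T$ outside $T$ lie in $A_1$. But then the sets $A_1, A_2 \cup T, A_3, \dots, A_r$ properly colour $H$ with $r$ colours, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show that $t_H^- = t_H$. Fix a class $I$, and let $t_F$ denote the term of~\eqref{eq:tH} given by $F$. Observe that
$$t_F \le 1/p \qquad \Leftrightarrow \qquad n^{b-1} p^{e-a} \ge 1.$$
Fix $u \in V(F) \setminus I$. At most $a$ edges of $F$ join $u$ to $I$, and every other edge meets one of the other $b-1$ vertices outside $I$. Thus $e - a \le \Delta(H)(b-1)$, and $t_H = t_H^- = 1/p$ in case~$(d)$.

In the other cases, let $F$ maximise $t_F$. We may take $F$ to be induced, and we may assume that $V(F) \setminus I$ is independent, since otherwise $F$ is fragile. In case $(a)$, the count above gives $e - a \le m_1(H)(b-1)$. In case $(b)$, the induced bipartite graph $F$ is a forest, so $e - a \le b-1$. In both cases $t_F \le 1/p$, so a single edge also attains the maximum.

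In case $(c)$, suppose that $t_F > 1/p$. As $e - a \le a(b-1)$, this implies $np^a < 1$. The piece $F$ meets only two parts of $H$. Adding a vertex of a third part multiplies $t_F^a$ by $(np^{a+b})^{-1} > 1$, contrary to the choice of $F$.
\end{proof}

When $H$ is bipartite there is only one large part, so the gain has to come from the choice of $T$. We choose it greedily.

\begin{proof}[Proof of the 0-statement of Theorem~\ref{thm:bip}]
We may assume that $t \ge 1$, and hence that $s := s_H/2 \ge 1$. Put $\Lambda = \log(3n/s)$, so that $\Lambda \to \infty$. For each class $I$ there is a piece $F_I$ with $a \ge 2$ and $s^{a-1} n^b p^e < \Lambda$; in particular $p \to 0$. Set $k = 4t \le 8cs$. If $c$ is small, then
\begin{equation}\label{eq:small}
\sum_I k^{a-1} N^b p^e \le \frac{\Lambda}{100h},
\end{equation}
where $a,b,e$ refer to $F_I$. An \emph{obstacle} for a set $T$ is an embedding of some $F_I$ in $G$ that sends $V(F_I) \cap I$ into $T$. It suffices to find a $t$-set with no obstacle.

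Fix $\lceil \Lambda \rceil k$ disjoint \emph{groups} of $\lceil \exp(\Lambda/2) \rceil$ vertices. Their union $V_1$ has size $O(n \Lambda \exp(-\Lambda/2))$; let $V_2$ be its complement. We run $\lceil \Lambda \rceil$ independent rounds, each using $k$ groups of its own. A round starts with $T' = \emptyset$ and has one step for each of its groups. In a step, we reveal the edges between the group and $V_2$. A vertex $v$ of the group is \emph{acceptable} if $T' \cup \{v\}$ has no obstacle that sends $V(F_I) \setminus I$ into $V_2$. We add the first acceptable vertex to $T'$, if there is one.

Given the past, the acceptability of $v$ is a decreasing event determined by the edges from $v$ to $V_2$. By Harris' inequality, for each $Y \subset V_2$, the conditional probability that the step selects a vertex adjacent to all of $Y$ is at most $p^{|Y|}$. Hence, if the selected vertices are named by their steps, any $j$ prescribed edges between them and $V_2$ are all present with probability at most $p^j$.

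Consider one step, and let $\mu$ be the conditional expectation, given the past, of the number of obstacles that make a given candidate unacceptable. By the last paragraph and~\eqref{eq:small}, we have $\E[\mu] \le \Lambda/100$, so $\mu \le \Lambda/10$ with probability at least $9/10$. In that case Harris' inequality shows that the candidates are acceptable, independently, each with probability at least $\exp(-2\mu) \ge \exp(-\Lambda/5)$. Thus each step fails with probability at most $1/10 + o(1)$. By Markov's inequality, a round ends with $|T'| \ge 2t$ with probability at least $1/2$. With high probability, some round does so.

Every obstacle for a final set $T'$ sends some vertex of $V(F_I) \setminus I$ into $V_1$. The edges inside $V_1$ have not been revealed, so the expected number of such obstacles, over all rounds, is at most
$$\lceil \Lambda \rceil \sum_I k^a \cdot b |V_1| N^{b-1} p^e = O\big( t \Lambda^3 \exp(-\Lambda/2) \big) = o(t).$$
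With high probability there are at most $t$ of them. We destroy each by deleting one vertex of $T'$, and let $T$ consist of $t$ of the remaining vertices.
\end{proof}

\section{A 1-statement for every graph: the proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We use Janson's inequality in the following form.

\begin{lemma}\label{lem:janson}
Let $J$ be a graph with at least one edge, and let $V_x$, for $x \in V(J)$, be disjoint non-empty vertex sets in $G(N,p)$. Let $\Phi$ be the minimum of $p^{e(F)} \prod_{x \in V(F)} |V_x|$ over the pieces $F$ of $J$. The probability that no embedding of $J$ sends each $x$ into $V_x$ is at most $\exp( - 2^{-v(J)-1} \Phi )$.
\end{lemma}

\begin{proof}
Let $\mu$ be the expected number of such embeddings, and let $\bar\Delta$ be the expected number of ordered pairs of them, not necessarily distinct, that share an edge. The pairs that agree exactly on a given subset of $V(J)$ contribute at most $\mu^2/\Phi$ to $\bar\Delta$. So $\bar\Delta \le 2^{v(J)} \mu^2/\Phi$, and Janson's inequality~\cite[Theorem~2.14]{JLR} bounds the probability by $\exp(-\mu^2/2\bar\Delta)$.
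\end{proof}

\begin{lemma}\label{lem:span}
For every $H$ with $\chi(H) = r+1 \ge 2$ and every $0 < \delta < 1$, there is $C > 0$ such that, if $N \le n/\delta$ and $p \ge Cn^{-1/m_1(H)}$, then $G = G(N,p)$ satisfies the following with high probability. Whenever $A_0,\dots,A_r$ are disjoint sets with $|A_0| \ge \min\{Ct_H, \delta n\}$ and $|A_1|,\dots,|A_r| \ge \delta n$, the $(r+1)$-partite graph $G[A_0,\dots,A_r]$ contains $H$.
\end{lemma}

\begin{proof}
Properly colour $H$ with $0,\dots,r$ so that the class $I$ of colour $0$ attains the minimum in~\eqref{eq:tH}. Fix $A_0,\dots,A_r$, and choose disjoint sets $V_x$ so that $V_x \subset A_i$ and $|V_x| \ge |A_i|/2h$ when $x$ has colour $i$. Every piece satisfies $|A_0|^a n^b p^e \ge C\delta^h n$. Indeed, this follows from~\eqref{eq:m1} if $a = 0$ or $|A_0| \ge \delta n$, and from~\eqref{eq:tH} otherwise. Hence Lemma~\ref{lem:janson} applies with $\Phi \ge C(\delta^2/2h)^h n$. For large $C$, we may take a union bound over the at most $(r+2)^N$ choices of the sets $A_i$.
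\end{proof}

The sets will be supplied by the following theorem.

\begin{thm}[Pokrovskiy and Sudakov~\cite{PS}]\label{thm:PS}
If $\chi(J) = r+1$ and $n+1 \ge 4v(J)$, then $K_{rn + \sigma(J)} \to (J,P_n)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $m = \lfloor n/(4r+4) \rfloor$ and $\delta = 1/(5r+5)$. By monotonicity, we may replace $t$ by $\min\{t,m\}$. Suppose that $G = G(rn+t,p)$ satisfies the conclusion of Lemma~\ref{lem:span}, and take a colouring of $G$ with no red $P_n$. Colour the non-edges of $G$ blue, and apply Theorem~\ref{thm:PS} to the complete $(r+1)$-partite graph $J = K_{t,m,\dots,m}$. We obtain disjoint sets $A_0,\dots,A_r$ of sizes $t,m,\dots,m$ with no red edge between any two of them. The copy of $H$ given by Lemma~\ref{lem:span} is blue.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} remain true if $P_n$ is replaced by $C_{n+1}$, or by any $n$-edge tree of bounded degree (with $C$ depending on the degree bound). Indeed, the conclusion of Theorem~\ref{thm:PS} holds for these graphs once $n/v(J)$ exceeds a constant depending on $r$ and the degree bound, by results of Haslegrave, Hyde, Kim and Liu~\cite{HHKL} and of Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}. So one only has to decrease $m$ and $\delta$ by a constant factor. The lower bound uses only that the red graph sought is connected and has more than $n$ vertices.

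\section{Stability, and the 1-statement for bipartite graphs}\label{sec:stab}

In this section we prove a counterpart of~\cite[Theorem~4.1]{M} for all $H$ and all $p$ above the barrier. Its key feature is that the set $S$ about which nothing is known has size $O(|T|)$, however small $T$ is. Here $\kappa$ is the absolute constant of Theorem~\ref{thm:ham} below.

\begin{thm}\label{thm:structure}
For every $H$ with $\chi(H) = r+1 \ge 2$, there is $C > 0$ such that, if $p \ge Cn^{-1/m_1(H)}$ and $1 \le t \le n$, then with high probability every colouring of $G = G(rn+t,p)$ has one of the following:
\begin{itemize}
\item[$(a)$] a blue copy of $H$;
\item[$(b)$] a red copy of $P_n$;
\item[$(c)$] a partition $V(G) = S \cup T \cup A_1 \cup \dots \cup A_r$ with $t \le |T| \le n$, $|S| \le \kappa |T|$ and $n/2 \le |A_i| \le n$ for each $i$, such that no red edge joins two of the sets $T,A_1,\dots,A_r$.
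\end{itemize}
\end{thm}

We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. We call sets \emph{separated} if they are disjoint and no edge joins two of them. The main tool is a theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

\begin{thm}[\cite{DMMPS}]\label{thm:ham}
There is an integer $\kappa \ge 2$ with the following property. A graph on $k \ge 3$ vertices is Hamiltonian if $|N(X)| \ge \kappa|X|$ whenever $|X| < k/2\kappa$, and there are no two separated sets of size at least $k/2\kappa$.
\end{thm}

We also need two known consequences of depth-first search. Part $(a)$ is~\cite[Proposition~3.2]{M}, which rests on~\cite{BKS}, and part $(b)$ is due to Krivelevich~\cite{K}.

\begin{lemma}\label{lem:dfs}
Let $\Gamma$ be a graph, and let $k \ge 0$, $m \ge 1$ and $q \ge 2$ be integers.
\begin{itemize}
\item[$(a)$] If $\Gamma$ has no $P_q$ and $v(\Gamma) \ge kq + (k+1)m$, then $\Gamma$ has $k+1$ separated $m$-sets.
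\item[$(b)$] If $\Gamma$ is connected, $v(\Gamma) > m$, and $|N(W)| \ge q$ whenever $m \le |W| \le 2m$, then $\Gamma$ has a cycle with more than $q$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, run depth-first search until the set $X$ of finished vertices has size $m$. Then $N(X)$ lies on a path, so $|N(X)| \le q$. Remove $X \cup N(X)$ and repeat.

For $(b)$, take a depth-first search tree, and a deepest vertex $v$ with at least $m$ proper descendants. Some union $W$ of subtrees rooted at children of $v$ has $m \le |W| \le 2m$. The set $N(W)$ lies on the tree path from the root to $v$, and an edge from its highest vertex to $W$ closes the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\delta > 0$ be small in terms of $r$ and $\kappa$, and put $m = \lceil \delta n \rceil$. Assume the conclusion of Lemma~\ref{lem:span}, and let $\Gamma$ be the red graph of a colouring for which $(a)$ and $(b)$ fail. Then $\Gamma$ has no $P_n$ and no $r+1$ separated $m$-sets. Lemma~\ref{lem:dfs}$(a)$ gives $t < (r+1)m$, and also
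\begin{equation}\label{eq:big}
|W \cup N_\Gamma(W)| \ge n - rm \qquad \text{whenever } |W| \ge m,
\end{equation}
since otherwise the vertices outside $W \cup N_\Gamma(W)$ would contain $r$ separated $m$-sets.

As in~\cite{PS}, we remove a maximal non-expanding set. Let $T$ be a largest set with $|T| \le 2m$ and $|N_\Gamma(T)| \le \kappa |T|$, and put $\Gamma' = \Gamma - T$. By~\eqref{eq:big} we have $|T| < m$. The maximality of $T$ then gives
\begin{equation}\label{eq:exp}
|N_{\Gamma'}(X)| > \kappa |X| \qquad \text{for all } X \subset V(\Gamma') \text{ with } 1 \le |X| \le m.
\end{equation}

Let $U$ be the vertex set of a component of $\Gamma'$. By~\eqref{eq:exp} we have $|U| > m$. By~\eqref{eq:big} and Lemma~\ref{lem:dfs}$(b)$, the component contains a cycle $Z$ with $|Z| > n - (r+3)m$, and $|Z| \le n$ because $\Gamma$ has no $P_n$. There is no path with $q := 2(r+3)m$ edges in $U \setminus Z$. Otherwise we could go around $Z$, follow a shortest route to this path, and continue along its longer part, obtaining a copy of $P_n$. Lemma~\ref{lem:dfs}$(a)$ therefore gives $|U \setminus Z| < rq + (r+1)m$.

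Thus each component of $\Gamma'$ has $n + O_r(m)$ vertices, while $\Gamma'$ has $rn + O_r(m)$ vertices. Since $\delta$ is small, there are exactly $r$ components $U_1,\dots,U_r$. None of them contains two separated $m$-sets, as the other components would supply $r-1$ more. In particular, if $X \subset U_i$ and $m \le |X| < |U_i|/2\kappa$, then
$$|N_{\Gamma'}(X)| \ge |U_i| - |X| - m \ge |U_i|/2 \ge \kappa |X|.$$
Together with~\eqref{eq:exp}, this shows that Theorem~\ref{thm:ham} applies to each component. Hence $|U_i| \le n$ for each $i$, and so $|T| \ge t$. Now take $S = N_\Gamma(T)$ and $A_i = U_i \setminus S$.
\end{proof}

\begin{proof}[Proof of the 1-statement of Theorem~\ref{thm:bip}]
By monotonicity, we may assume that $t = \lceil Cs_H \rceil \le n$. Let $I$ be a class satisfying~\eqref{eq:sH} with $s = s_H$. We claim that, for $t \le u \le n$, every piece satisfies
\begin{equation}\label{eq:bip}
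u^a n^b p^e \ge C u \log(3n/u).
\end{equation}
For $a \ge 2$ this follows from~\eqref{eq:sH}. If $a = 1$, then the piece is a star, and the left-hand side is at least $unp$. As $H$ is not a star forest, it contains a path with three edges, and hence a path with two edges and both ends in $I$. For the latter path,~\eqref{eq:sH} gives $s_H np^2 \ge 1$, so $n/u \le (np)^2$. Since $np \to \infty$, we obtain~\eqref{eq:bip} in this case too.

Fix a partition $S \cup T \cup A_1$ with sizes as in Theorem~\ref{thm:structure}$(c)$, and put $u = |T|$. By~\eqref{eq:bip} and Lemma~\ref{lem:janson}, the probability that $G[T,A_1]$ contains no $H$ is at most $(u/3n)^{c'Cu}$, where $c' = c'(H) > 0$. The set $S$ is a union of $\kappa$ sets of size at most $u$, so the number of such partitions is at most $(3N/u)^{(\kappa+1)u} \le (3n/u)^{2(\kappa+1)u}$. For large $C$, the probability that $G[T,A_1]$ contains no $H$ for some such partition is therefore at most $\sum_{u=1}^n (u/3n)^u = o(1)$. So, with high probability, outcome $(c)$ of Theorem~\ref{thm:structure} also yields a blue $H$.
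\end{proof}

\section{Undecidability: the proof of Theorem~\ref{thm:undec}}\label{sec:undec}

By the Novikov--Boone theorem and the Higman--Neumann--Neumann embedding theorem (see~\cite[Chapter~IV]{LS}), there is a finitely presented group $\cG$ on two generators $\gamma_1,\gamma_2$ whose word problem is unsolvable. Put $\gamma_3 = \gamma_1^{-1}$, $\gamma_4 = \gamma_2^{-1}$ and $\gamma_5 = 1$. A \emph{word} is a non-empty string $i_1 \cdots i_k$ over $\{1,\dots,5\}$, and its \emph{value} is $\gamma_{i_1} \cdots \gamma_{i_k}$. Writing the presentation of $\cG$ as a semigroup presentation, we obtain a finite set $\cS$ of pairs of words with the following property: two words have the same value if and only if the first can be turned into the second by repeatedly replacing a subword $v$ by $w$, where $(v,w) \in \cS$.

Fix a word $z$ with at least two letters. We will construct a graph $H$ for which the question in Theorem~\ref{thm:undec} has answer `yes' exactly when $z$ has value $1$. Throughout this section $p = n^{-1/30}$ and $t = \lfloor n^{(14-\eta)/30} \rfloor$, where $\eta = 30\eps$. By monotonicity, it suffices to consider $0 < \eta < 1$.

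A \emph{two-sided graph} is a bipartite graph with a left side and a right side; copies must respect the sides. If $F$ has $\ell(F)$ left vertices and $\rho(F)$ right vertices, define
$$\phi(F) := 14\ell(F) + 30\rho(F) - e(F).$$
For a vertex set $Y$, the notation $\phi(Y)$ refers to the induced subgraph. For a set $T$ of size $\Theta(t)$ in $G(2n+t,p)$, the expected number of copies of $F$ with left side in $T$ has order
\begin{equation}\label{eq:count}
t^{\ell(F)} n^{\rho(F)} p^{e(F)} = \Theta\Big( t \cdot n^{(\phi(F) - 14 - \eta(\ell(F)-1))/30} \Big).
\end{equation}
Roughly speaking, $T$ can be chosen to avoid the graphs with $\phi \le 14$, but not those whose pieces all have $\phi \ge 15$. We will arrange that each correct deduction in $\cG$ preserves $\phi = 15$, while any unintended edge lowers $\phi$. This use of a weight function goes back to Shelah and Spencer~\cite{SS}.

\subsection{Roots and patterns}

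The \emph{root} $B$ has left vertices $x_1,\dots,x_{100}$, right vertices $y_1,\dots,y_{20}$, and all edges $x_iy_j$ except the fifteen with $j \le i \le 5$. Each of $x_1,\dots,x_5,y_1,y_2$ is determined by its side and its degree.

\begin{lemma}\label{lem:root}
We have $\phi(B) = 15$. If $Y$ is a non-empty proper subset of $V(B)$, other than a single left vertex, then $\phi(Y) \ge 16$.
\end{lemma}

\begin{proof}
First, $\phi(B) = 1400 + 600 - 1985$. Write $\ell = \ell(Y)$ and $\rho = \rho(Y)$. If $\rho = 0$, then $\phi(Y) \ge 28$. If $1 \le \rho \le 19$, then
$$\phi(Y) \ge 30\rho + \ell(14 - \rho) \ge \min\{30\rho,\, 1400 - 70\rho\} \ge 30.$$
If $\rho = 20$, note that each left vertex has degree at least $15$, so omitting it increases $\phi$.
\end{proof}

We attach two kinds of new vertex to the root.
\begin{itemize}
\item A \emph{port of type} $j \in \{1,2\}$ is a left vertex joined to the $13$ vertices $y_j, y_6,\dots,y_{17}$.
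\item A \emph{cell of type} $i \in \{1,\dots,5\}$ \emph{and rank} $k \in \{28,29,30\}$ is a right vertex joined to the $k$ vertices $x_i, x_6, \dots, x_{k+4}$.
\end{itemize}
Ports may also be joined to cells. An edge from a port to a cell of type $i$ has \emph{label} $\gamma_i$ if the port has type $1$, and label $1$ if the port has type $2$. In the opposite direction, it has the inverse label.

A path \emph{spells the letter} $i$ if its vertices are, in order, a port of type $1$, a cell of type $i$, a port of type $2$, a cell of type $5$ and a port of type $1$. A path spelling a word is a concatenation of such paths, and the product of its labels is the value of the word. A \emph{$(v,w)$-cycle} consists of two internally disjoint paths with the same start and the same end, one spelling $v$ and the other $w$. It has at least four cells.

A \emph{pattern} is the root together with one of the following configurations, in which every cell is marked true or false. Cells have rank $28$ unless we say otherwise.
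\begin{itemize}
\item[(P1)] One false cell of rank $30$.
\item[(P2)] A true cell and a false cell of rank $29$, both joined to one port.
\item[(P3)] A $(v,w)$-cycle with $(v,w) \in \cS$, exactly one of whose cells is false.
\item[(P4)] A $(z,5)$-cycle, all of whose cells are true.
\end{itemize}
All types are allowed in (P1) and (P2). In (P1)--(P3), the false cell is also joined to one further port of type $1$, its \emph{pendant port}. There are finitely many patterns. A pattern \emph{occurs} in a two-sided graph with marked right vertices if there is a copy of it, not necessarily induced, in which the cells have the prescribed marks.

To avoid (P1)--(P3), one is forced to mark more and more cells true. The next two lemmas say that this leads to (P4) exactly when $z$ has value $1$. The graph in the first of them is essentially a van Kampen diagram.

\begin{lemma}\label{lem:yes}
If $z$ has value $1$, then there is a two-sided graph $D$ such that $\phi(F) \ge 15$ for every piece $F$ of $D$, and some pattern occurs under every marking of the right vertices of $D$.
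\end{lemma}

\begin{proof}
Start with the root and a path $Q$ spelling $z$. Add the first cell of $Q$ first, with rank $30$, and then its other vertices in order, giving the other cells rank $29$. Fix a sequence of substitutions that turns $z$ into the one-letter word $5$. We maintain a current path, initially $Q$, which spells the current word. To replace $v$ by $w$, join the ends of the relevant subpath by a new path spelling $w$, and reroute the current path through it. The interior vertices of the new path are added in order; its last cell has rank $28$, and its other cells have rank $29$. At the end, give each cell a pendant port of its own. This defines $D$.

Suppose that no pattern occurs under some marking. By induction along the order of construction, every cell is true: use (P1), (P2) or (P3) according as its rank is $30$, $29$ or $28$. The final path spells $5$ and joins the ends of $Q$. Since $z$ has at least two letters, the interior of this path was created by a substitution, and so it is disjoint from $Q$. Hence (P4) occurs, a contradiction.

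Each port of $D$ has exactly $14$ earlier neighbours, and each cell exactly $30$. Let $Y$ be the vertex set of a piece, and compute $\phi(Y)$ by adding the vertices in order. No port or cell decreases $\phi$, so $\phi(Y) \ge \phi(Y \cap V(B))$. By Lemma~\ref{lem:root}, this is at least $15$ unless $Y \cap V(B)$ is empty or a single left vertex. In that case $Y$ contains a cell, which has at most three earlier neighbours in $Y$, and so $\phi(Y) \ge 27$.
\end{proof}

In a two-sided graph $J$, we call every copy of $B$ a root. A right vertex is \emph{attached} to a root if it lies outside that root and has at least $28$ neighbours in it. Only the marks of attached vertices affect whether a pattern occurs.

\begin{lemma}\label{lem:no}
Suppose that $z$ does not have value $1$. Let $J$ be a two-sided graph such that
\begin{equation}\label{eq:sparse}
\phi(Y) \ge 14 + \eta \big( \ell(Y) - 1 \big) \qquad \text{whenever } \ell(Y) \ge 2 \text{ and } |Y| \le 250 + 4/\eta.
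\end{equation}
Then the attached vertices of $J$ can be marked so that no pattern occurs.
\end{lemma}

\begin{proof}
Since $\phi$ takes integer values, every set covered by~\eqref{eq:sparse} has $\phi(Y) \ge 15$. In particular, every root is induced. Two distinct roots are disjoint or share a single left vertex, since otherwise their union has $\phi \le 15 + 15 - 16$, by Lemma~\ref{lem:root}. No vertex is attached to two roots, since together with them it would form a set with $\phi \le 15 + 15 + 30 - 55$. We may therefore treat each root separately. Fix one, and call it $B$.

We grow a set $Y \supset V(B)$, starting from $Y = V(B)$. At each stage, a vertex attached to $B$ is marked true if and only if it lies in $Y$. Writing $Y^* = Y \setminus V(B)$, we maintain the following properties.
\begin{itemize}
\item[(i)] $\phi(Y) = 15$.
\item[(ii)] Each vertex of $Y^*$ has exactly one neighbour among $x_1,\dots,x_5,y_1,y_2$. This determines its type, and hence gives labels to all edges of $J[Y^*]$.
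\item[(iii)] There is a map $\nu \colon Y^* \to \cG$ such that every edge of $J[Y^*]$, directed from $u$ to $u'$, has label $\nu(u)^{-1}\nu(u')$.
\end{itemize}
Each step will add at most four vertices, including at least one left vertex. By~(i) and~\eqref{eq:sparse} we will always have $\ell(Y) \le 1 + 1/\eta$. So, inductively, there are at most $1/\eta$ steps, and~\eqref{eq:sparse} applies to all the sets considered below.

Suppose that a pattern occurs with root $B$. The vertices $x_1,\dots,x_5,y_1,y_2$ are fixed by the automorphisms of $B$, so the types in the pattern agree with those given by~(ii) on $Y^*$. Any port of the pattern that is adjacent to two true cells lies in $Y$, since otherwise adding it to $Y$ would give $\phi \le 15 + 14 - 15$. If the pattern were (P4), then its cycle would lie in $Y^*$, and~(iii) would show that $z$ has value $1$. So the pattern is one of (P1)--(P3). Let $u$ be its false cell.

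Now add the missing vertices of the pattern to $Y$. First add those non-pendant ports adjacent to $u$ that are not yet in $Y$. There are at most two, and each has $13$ neighbours in $B$ and a true cell as a neighbour. Next add $u$, to which the pattern gives $30$ earlier neighbours, not counting its pendant port. Since $\phi$ cannot fall below $15$, these vertices have no other earlier neighbours. In particular, the pendant port is not yet in $Y$. Add it; for the same reason, its earlier neighbours are exactly the $14$ given by the pattern.

Thus all new edges belong to the pattern, and~(i) and~(ii) persist. In (P1) and (P2), the new edges of $J[Y^*]$ form a tree that meets the old set $Y^*$ in at most one vertex, so $\nu$ extends along them. In (P3), they consist of the pendant edge and an arc of the $(v,w)$-cycle, the rest of which lies in the old set $Y^*$. The labels around this cycle have product $1$, so again $\nu$ extends.

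When the process stops, no pattern occurs with root $B$.
\end{proof}

\subsection{The graph $H$}

To combine the patterns into a single graph, we use a simple version of a theorem of M\"uller~\cite{Mu} on graphs with prescribed colourings.

\begin{lemma}\label{lem:gadget}
Given a finite set $V$ with $|V| \ge 2$ and a family $\cF$ of maps $V \to \{0,1,2\}$, one can construct a graph $H'$, containing a triangle and having $V$ as an independent set, such that the following hold.
\begin{itemize}
\item[$(a)$] A map $V \to \{0,1,2\}$ extends to a proper $3$-colouring of $H'$ if and only if it belongs to $\cF$ after a permutation of the colours.
\item[$(b)$] The other vertices can be listed after $V$ so that each has at most three earlier neighbours.
\end{itemize}
\end{lemma}

\begin{proof}
Add a triangle $c_0c_1c_2$. By symmetry, we need only consider colourings in which each $c_i$ has colour $i$. For each $f \notin \cF$, we add vertices that can be properly coloured exactly when the colouring of $V$ differs from $f$.

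Call a pair $(v,i)$ a \emph{signal}, and say that it is \emph{on} if $v$ has colour $i$. Let $\{i,j,k\} = \{0,1,2\}$, and join a new vertex $v'$ to $v$ and $c_k$. If $(v,i)$ is on, then $(v',j)$ is forced to be on; otherwise $v'$ may take colour $i$. Applying this at most twice to each, we can convert two given signals into $(v_1,1)$ and $(v_2,2)$, where $v_j$ may take colour $0$ if the corresponding original signal is off. Join a new vertex $y$ to $v_1$ and $v_2$. Then $(y,0)$ is forced to be on if both original signals are on, and may be off otherwise. Merge all the signals $(v,f(v))$, for $v \in V$, one by one in this way, and join the last vertex $y$ to $c_0$.
\end{proof}

Let $H_0$ be the disjoint union of $K_{44,44}$ and two copies $P^1,P^2$ of each pattern $P$. Call a proper colouring $V(H_0) \to \{0,1,2\}$ \emph{admissible} if
\begin{itemize}
\item one side of $K_{44,44}$ has colour $1$ and the other has colour $2$, and
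\item for each $i \in \{1,2\}$ there is a pattern $P$ such that, in $P^i$, the left vertices have colour $0$, the true cells have colour $i$, and the false cells have colour $3-i$.
\end{itemize}
Apply Lemma~\ref{lem:gadget} to $V = V(H_0)$ and the family of admissible colourings, and put $H = H_0 \cup H'$. This graph can be computed from $z$. Admissible colourings exist, so $\chi(H) = 3$.

Each pattern is $30$-degenerate: list the vertices $y_j$, then the vertices $x_i$, then the cells, and then the ports. Hence its subgraphs on $k \ge 2$ vertices have at most $30(k-2) + 1$ edges. As $m_1(K_{44,44}) = 44^2/87$, we have $m_1(H_0) < 30$. By Lemma~\ref{lem:gadget}$(b)$, it follows that $m_1(H) \le \max\{m_1(H_0),3\} < 30$.

The word problem of $\cG$ is unsolvable, so Theorem~\ref{thm:undec} follows from the next two propositions. In both, $G = G(2n+t,p)$.

\begin{prop}
If $z$ does not have value $1$, then $G \not\to (H,P_n)$ with high probability, for every $0 < \eta < 1$.
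\end{prop}

\begin{proof}
Fix a set $T'$ of $2t$ vertices. There are finitely many two-sided graphs $F$ with at most $250 + 4/\eta$ vertices, $\ell(F) \ge 2$ and $\phi(F) < 14 + \eta(\ell(F)-1)$. By~\eqref{eq:count}, with high probability they have at most $t$ copies in total with left side in $T'$. Delete from $T'$ a left vertex of each copy, and let $T$ consist of $t$ of the remaining vertices. Then $J = G[T, V(G) \setminus T]$, with left side $T$, satisfies~\eqref{eq:sparse}.

A root together with a further right vertex of degree $28$ has $\phi = 17$. So, by~\eqref{eq:count} applied to $T'$, with high probability $J$ has at most $n$ attached vertices. Mark them as in Lemma~\ref{lem:no}. Split $V(G) \setminus T$ into sets $A_1$ and $A_2$ of size $n$, with the true vertices in $A_1$ and the false vertices in $A_2$, and take the partition colouring.

Suppose that there is a blue copy of $H$. The three parts colour it properly, so they can be numbered $0,1,2$ in such a way that the colouring of $H_0$ is admissible. Since $\phi(K_{44,44}) = 0$, the graph $J$ contains no $K_{44,44}$, and hence $T$ has number $0$. Let $i$ be the number of $A_1$. Then some $P^i$ is an occurrence of a pattern in $J$, a contradiction.
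\end{proof}

\begin{prop}
If $z$ has value $1$, then $G \to (H,P_n)$ with high probability, for some $\eta > 0$.
\end{prop}

\begin{proof}
Take $D$ from Lemma~\ref{lem:yes}, and set $\eta = 1/(2\ell(D))$. Put $g = \lfloor n^{1/5} \rfloor$ and $q = \lfloor n^{1/4} \rfloor$, so that $g \ll q \ll t$. With high probability, $G$ satisfies the conclusion of Theorem~\ref{thm:structure} and the following properties.
\begin{itemize}
\item[(A)] If $V(G) = T_1 \cup S_1 \cup W$ is a partition with $|T_1| \ge t/2$, $|S_1| \le (2\kappa+1)|T_1|$ and $|W| \ge n/2$, then $G[T_1,W]$ contains a copy of $D$ with left side in $T_1$.
\item[(B)] The bipartite graph between any two disjoint sets of size at least $n/4$ contains each component of $H_0$.
\item[(C)] Given disjoint sets $X_1,\dots,X_g$ of size at most $3$ and $g$ further vertices, one of these vertices is adjacent to all of some $X_j$.
\end{itemize}
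Indeed, by Lemmas~\ref{lem:janson} and~\ref{lem:yes} and~\eqref{eq:count}, property~(A) fails for a given partition with probability $\exp(-\Omega(|T_1| n^{1/60}))$, while there are $\exp(O(|T_1| \log n))$ partitions for each value of $|T_1|$. Property~(B) follows from Lemma~\ref{lem:span}. Property~(C) fails with probability at most $n^{O(g)} \exp(-g^2p^3) = o(1)$.

Suppose that some colouring of $G$ has no blue $H$ and no red $P_n$, and let $S \cup T \cup A_1 \cup A_2$ be the partition given by Theorem~\ref{thm:structure}. Put $A_0 = T$. All edges between two of $A_0,A_1,A_2$ are blue.

We first find $q$ disjoint blue copies of $H_0$, each coloured admissibly by $A_0,A_1,A_2$. Only $O(q)$ vertices are ever used, so~(A) and~(B) remain applicable to the unused vertices of these sets. To find the next copy, do the following for $i = 1$ and then for $i = 2$. By~(A), take an unused copy of $D$ with left side in $T$ and right side in $A_1 \cup A_2$. Mark a right vertex true if and only if it lies in $A_i$. By Lemma~\ref{lem:yes} some pattern $P$ occurs, and we use this occurrence as $P^i$. Finally, embed all the other components of $H_0$ in $G[A_1,A_2]$, using~(B).

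By the pigeonhole principle, $\Omega(q)$ of these copies have the same admissible colouring. Extend it to a proper $3$-colouring $f$ of $H$. We now add the remaining vertices $v$ of $H$ to these copies, in the order of Lemma~\ref{lem:gadget}$(b)$, placing $v$ in $A_{f(v)}$ and keeping the copies disjoint. As long as $g$ copies have not yet received $v$, property~(C) lets us extend one of them by an unused vertex of $A_{f(v)}$. We discard the fewer than $g$ copies that are not extended. In total only $O(g) = o(q)$ copies are discarded, so some copy grows into a copy of $H$. All its edges join different sets $A_i$, so it is blue, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

For non-bipartite graphs outside Theorem~\ref{thm:lower}, we have shown only that the order of the surplus lies between $t_H^-$ and $t_H$. By Theorem~\ref{thm:undec}, neither bound is correct for all graphs. However, the graphs constructed in Section~\ref{sec:undec} are very large, and they contain dense bipartite subgraphs.

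\begin{prob}
Does the conclusion of Theorem~\ref{thm:lower} hold for every non-bipartite planar graph $H$?
\end{prob}

Theorem~\ref{thm:undec} rules out an exact formula for the exponent, but it does not rule out approximation.

\begin{prob}
Let $0 < \alpha < 1/m_1(H)$ be rational, and let $t(n)$ be the least $t$ for which~\eqref{eq:event} holds with probability at least $1/2$ when $p = n^{-\alpha}$. Does $\log t(n)/\log n$ converge? If so, can the limit be computed from $H$ and $\alpha$ to any prescribed accuracy?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMP} P.~Ara\'ujo, L.~Moreira and M.~Pavez-Sign\'e, Ramsey goodness of trees in random graphs, arXiv:2001.03083.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, The size Ramsey number of a directed path, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 743--755.

\bibitem{BE} S.~A.~Burr and P.~Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} \textbf{7} (1983), 39--51.

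\bibitem{D} P.~Dolan, Undecidable statements and random graphs, \emph{Ann. Math. Artif. Intell.} \textbf{6} (1992), 17--25.

\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{EFRS} P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, Multipartite graph--sparse graph Ramsey numbers, \emph{Combinatorica} \textbf{5} (1985), 311--318.

\bibitem{HHKL} J.~Haslegrave, J.~Hyde, J.~Kim and H.~Liu, Ramsey numbers of cycles versus general graphs, arXiv:2112.03893.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{K} M.~Krivelevich, Long cycles in locally expanding graphs, with applications, \emph{Combinatorica} \textbf{39} (2019), 135--151.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

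\bibitem{MPY} R.~Montgomery, M.~Pavez-Sign\'e and J.~Yan, Ramsey numbers of bounded degree trees versus general graphs, arXiv:2310.20461.

\bibitem{M} L.~Moreira, Ramsey goodness of paths in random graphs, arXiv:1909.00030.

\bibitem{Mu} V.~M\"uller, On colorings of graphs without short cycles, \emph{Discrete Math.} \textbf{26} (1979), 165--176.

\bibitem{PS} A.~Pokrovskiy and B.~Sudakov, Ramsey goodness of paths, \emph{J. Combin. Theory Ser. B} \textbf{122} (2017), 384--390.

\bibitem{SS} S.~Shelah and J.~Spencer, Zero-one laws for sparse random graphs, \emph{J. Amer. Math. Soc.} \textbf{1} (1988), 97--115.

\end{thebibliography}

\end{document}
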